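\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dk}{\Delta\kappa_\gamma}
\newcommand{\la}{\lambda_\gamma}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\begin{center}
{\Large\bf\boldmath Single muons as a flux-independent probe\\
of the $WW\gamma$ couplings}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that single-muon events from $e^+e^-\to e\nu W$ determine the
anomalous $WW\gamma$ couplings without knowledge of the luminosity, the
photon spectrum or the collinear initial-state radiation, although the W
cannot be reconstructed. The muon spectra below and above the Jacobian peak
obey a linear relation which contains the couplings but not the $e\gamma$
flux. We prove that the spectrum fixes $\dk$, $\la$ and the whole
two-dimensional flux uniquely, and that CP-violating couplings cannot imitate
them. We also construct event weights which estimate both couplings at once
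near the Standard Model, with errors falling as $n^{-1/2}$ for $n$ events.
The flux uncertainty, which limits a cross-section measurement however large
the sample, is absent. The results are exact at tree level for collinear
photons and a narrow W. The numerical size of the statistical error is not
evaluated.
\end{abstract}

\section{Introduction}

The self-interactions of the electroweak bosons are fixed in the Standard
Model (SM), and their measurement is a central task for the next $e^+e^-$
collider. The best projected precision, $10^{-3}$ to $10^{-4}$, comes from
fits which include W pairs~\cite{BKL}, where the $WW\gamma$ and $WWZ$ vertices
enter together. A separate determination of the photon vertex therefore
remains valuable.

Tsukamoto and Kurihara~\cite{TK} proposed single-W production, with one beam
particle lost in the beam pipe, for this purpose. From the number of
single-muon events at 192~GeV and 500~pb$^{-1}$ they anticipated
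$-0.4<\dk<0.3$ and $-0.9<\la<1.0$, one coupling being varied at a time. They
also noted that a precise measurement would need a better treatment of
radiation. This proved to be a real limitation. The scales of QED radiation
and of $\alpha$ were studied in detail~\cite{Mont,MCW}, and a 5\% uncertainty
was assigned to the cross-section. In the L3 result
$\kappa_\gamma=1.116^{+0.082}_{-0.086}\pm0.068$ it accounts for an error of
0.042~\cite{L3}, which more events would not reduce.

Later work has used the shape of the lepton distribution~\cite{L3,AGP,KP}, and
the sensitivity of the phase-space boundaries was noticed in~\cite{AGP}. These
analyses compute the shape from an assumed photon spectrum or radiation model,
as does a recent study of the W mass in single-W events~\cite{MuC}. The fits
of~\cite{BKL} free a finite number of cross-section and polarisation
parameters. The flux can also be measured in a second reaction such as Compton
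scattering~\cite{Pak}, in which case a rate measurement still needs the
$We\nu$ coupling, the branching ratio and the absolute efficiencies.

Relations which hold for every production spectrum are known in another
context. The energy spectrum of a massless particle from the two-body decay of
an unpolarised parent of mass $M$ is symmetric under
$E\to M^2/4E$~\cite{Ste,AFK}, and this leads to boost-independent weight
functions~\cite{KSSY}. Polarisation destroys the symmetry. For a spin-1 parent
there remain a singular point at $E=M/2$ or, if slow parents are absent, a
parabolic stretch between two mirror points~\cite{BR}. These results, developed
for mass measurements, are our starting point.

In this letter we leave the $e\gamma$ flux as an arbitrary function of both
energy fractions. The muon spectrum is also a function of only two variables,
so one might expect the flux to absorb any change of the couplings. We prove
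that it cannot, and we construct observables from which it drops out. To our
knowledge no earlier single-W analysis has this property.

\section{Single-W production}

We set $M_W=1$ and assume $S=E_{cm}^2>2$, that is $E_{cm}>114$~GeV. We treat
$\mu^-$ events; the $\mu^+$ sample is analysed in the same way. The photon is
taken to be real, collinear and unpolarised, the fermions massless and the W
narrow. The hard process
\[
 e^-(p)+\gamma(k)\to\nu_e(p')+W^-(P),\qquad W^-\to\mu^-(l)+\bar\nu_\mu(l')
\]
is taken at tree level. It contains no $WWZ$ vertex.

Let the photon move along the third axis. The $e\gamma$ system has squared mass
$s=e^{2\chi}$ and rapidity $Y$, in the triangle
\begin{equation}
 0<\chi\le\chi_0,\qquad |Y|\le\chi_0-\chi,\qquad e^{2\chi_0}=S .
\end{equation}
By a \emph{flux} we mean any finite positive measure $L(d\chi,dY)$ on this
triangle whose support includes the full-energy corner $(\chi_0,0)$. Expected
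event numbers are $\int L\,d\sigma$. The luminosity, the electron veto,
$\alpha$, beamstrahlung and collinear initial-state radiation are all contained
in $L$. So is any constant factor in the rate. We assume neither smoothness
nor factorisation of $L$.

With the standard $WW\gamma$ Lagrangian~\cite{HPZH}, the electron and W
exchange diagrams give, up to the factor $eg/\sqrt2$ and a phase,
\begin{align}
 {\cal M}={}&2(\eta\cdot J)\Big(\frac{p\cdot\epsilon}{s}-\frac{P\cdot\epsilon}{t}\Big)
 +\Big(\frac{1-h}{s}-\frac{2+\dk+\la}{t}\Big)[\eta,J]\nonumber\\
 &+\frac{2\la}{t}\,(k\cdot J)\,[\eta,P].
\end{align}
Here $t=2P\cdot k$, $J^\mu=\bar u_L(p')\gamma^\mu u_L(p)$ and
$[a,b]=(a\cdot k)(b\cdot\epsilon)-(a\cdot\epsilon)(b\cdot k)$. The photon has
helicity $h$, and $\eta$ is the conjugated polarisation vector of the W.

Let $\theta$ be the polar angle of the W in the $e\gamma$ frame and
$z=\sin^2(\theta/2)$. Then $t=1+(s-1)z$ and
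\begin{gather*}
 J=\sqrt{s-1}\,\big(\sqrt{1-z},-\sqrt z,-i\sqrt z,-\sqrt{1-z}\big),\qquad
 \epsilon=(0,1,ih,0)/\sqrt2,\\
 \eta_\pm=(0,\cos\theta,\mp i,-\sin\theta)/\sqrt2,\\
 \eta_0=(\sinh\chi,\cosh\chi\sin\theta,0,\cosh\chi\cos\theta).
\end{gather*}
For W helicity $\tau$ we write ${\cal M}=\sqrt{s-1}\,T_{h\tau}/t$. Substitution
gives the amplitudes of this well-known process~\cite{Mik,Yeh} in the form
\begin{equation}
\begin{aligned}
 T_{++}&=-\sqrt s\,(1-z)^{3/2}A, &
 T_{-+}&=-\sqrt{s(1-z)}\;zB,\\
 T_{+-}&=\sqrt{(1-z)/s}\;zC, &
 T_{--}&=-\sqrt{(1-z)/s}\;(D+Bz),
\end{aligned}
\end{equation}
\begin{align*}
 T_{+0}&=-\sqrt{z/2}\,(1-z)\,[4+(s+1)\dk-(s-1)\la],\\
 T_{-0}&=-s\sqrt{z/2}\,[\dk-(1-2z)\la],
\end{align*}
where
\[
 A=2+\dk,\quad B=s\la,\quad C=2+s\dk-s(s-1)\la,\quad D=2(s-1)+s\dk .
\]
These four quantities satisfy
\begin{equation}
 sA-D=2,\qquad C+s(s-2)A=(s-1)(D-B).
 \label{eq:lin}
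\end{equation}

The CP-violating couplings $\tilde\kappa_\gamma$ and $\tilde\lambda_\gamma$
of~\cite{HPZH} multiply the same operators as $\dk$ and $\la$, with the dual
photon field strength. Up to a sign convention they are included by
$\dk\to\dk+ih\tilde\kappa_\gamma$ and $\la\to\la+ih\tilde\lambda_\gamma$. In
the moduli $|T_{h\tau}|$ this amounts to making $A,B,C,D$ complex, with
(\ref{eq:lin}) unchanged.

If $(\vartheta,\varphi)$ are the muon angles in the helicity frame of the W,
\begin{gather}
 d\sigma=\sigma_0\frac{(s-1)^2}{s^2t^2}\sum_h|{\cal A}_h|^2\,
 \frac{d\Omega_W}{4\pi}\frac{d\Omega_\mu}{4\pi},\qquad
 \sigma_0=\tfrac38\sqrt2\,\alpha G_F\,{\rm Br}(W\to\mu\nu),
 \label{eq:xs}\\
 {\cal A}_h=\cos^2\frac\vartheta2\,e^{-i\varphi}T_{h-}
 -\frac{\sin\vartheta}{\sqrt2}\,T_{h0}
 -\sin^2\frac\vartheta2\,e^{i\varphi}T_{h+}.\nonumber
\end{gather}
Forward muons thus come from $\tau=-1$ and backward muons from $\tau=+1$. Let
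$\sigma_\pm$ be $d\sigma/dz$ for these helicities. Their ratio is
\begin{equation}
 R(z,s)=\frac{\sigma_+}{\sigma_-}
 =s^2\,\frac{|A|^2(1-z)^2+|B|^2z^2}{|C|^2z^2+|D+Bz|^2},
 \label{eq:R}
\end{equation}
and its first-order variation about the SM is
\begin{equation}
 \delta\ln R=-(s-1)\,\frac{(1+z^2)\,\dk+sz(1-z)\,\la}{z^2+(s-1)^2}.
 \label{eq:dR}
\end{equation}

For comparison, the helicity-summed cross-section has no term linear in $\la$.
Its logarithmic derivative with respect to $\dk$ at the SM is
$s(y+s-1)/[y^2+(s-1)^2]$, with $y=2P\cdot p\in[1,s]$. This lies between 1 and
2. A 5\% normalisation error in the total rate therefore shifts $\dk$ by 0.025
to 0.05 at first order, in agreement with the L3 figure.

\section{Experimental signature}

The signature is one muon and nothing else, as in~\cite{TK}. We keep all muons
with
\begin{equation}
 p_T>p_c,\qquad\mbox{where}\quad 0<p_c<M_W^2/(2E_{cm}).
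 \label{eq:cut}
\end{equation}
At 192~GeV the upper limit on $p_c$ is 16.8~GeV. The choice $p_c=15$~GeV
requires muon coverage up to $|\cos\theta_\mu|=0.988$, which is wider than
in~\cite{TK}.

Instead of $p_T$ we study one Cartesian component of the muon momentum. Take a
laboratory direction $\bn=(\sin\theta,0,\cos\theta)$, not along the beam, and
define $x=2\,\mathbf l\cdot\bn$ and $\sinh\xi=\mathbf P\cdot\bn$. In the W rest
frame the four-vector $(0,\bn)$ has a spatial part of length $\cosh\xi$; call
its direction $\bn^*$. Then
\begin{equation}
 x=\sinh\xi+c\cosh\xi,\qquad -e^{-\xi}\le x\le e^{\xi},
 \label{eq:x}
\end{equation}
where $c$ is the cosine of the angle between the muon and $\bn^*$. Let $N_j(x)$
be the expected spectrum in $x$ when the events carry the weight
\[
 w_j=[2(l^0+l^3)]^j\quad(j=0,1,2,\dots),\qquad w_{-1}=2(l^0-l^3).
\]
Since $2l^0\le\sqrt S$, the cut does not affect $N_j(x)$ for
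\begin{equation}
 |x|>2p_c+\sqrt S\,|\cos\theta| .
 \label{eq:acc}
\end{equation}

For a given W momentum, the weighted decay distribution is a polynomial of
degree at most $|j|+2$ in the rest-frame muon direction. Its average over the
azimuth about $\bn^*$ is a polynomial in $c$. Each production configuration
therefore contributes a polynomial $\pi_j(x)$ on the interval (\ref{eq:x}), and
nothing outside it.

We extend $\pi_j$ to all $x$ and put $Q_j(x)=\int L\,d\Omega_W\,\pi_j(x)$. For
$u>0$, the point $e^u$ is inside the interval (\ref{eq:x}) exactly when the
point $-e^{-u}$ is outside it, namely for $\xi>u$. Hence
\begin{equation}
\begin{aligned}
 H_j(u)&\equiv N_j(e^u)=\int_{\xi>u}L\,d\Omega_W\;\pi_j(e^u),\\
 G_j(u)&\equiv Q_j(-e^{-u})-N_j(-e^{-u})
   =\int_{\xi>u}L\,d\Omega_W\;\pi_j(-e^{-u}).
\end{aligned}
\label{eq:HG}
\end{equation}
The hard spectrum $H_j$ and the soft deficit $G_j$ are produced by the same W
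bosons. This is why the flux can be eliminated.

The W energy is at most $\cosh(\chi+|Y|)\le\cosh\chi_0$. The maximum is reached
only at the corner or for a W along the beam. Thus $|\xi|\le\chi_0$, and
$N_j=Q_j$ for $|x|<e^{-\chi_0}$. By (\ref{eq:cut}) and (\ref{eq:acc}), part of
this interval is observed when $\theta$ is close to $90^\circ$. The polynomial
$Q_j$, and with it $G_j$, is then measurable.

As $u\to\chi_0$ the region $\xi>u$ keeps a positive measure and shrinks to one
point, a W moving along $\bn$ with $s=S$. The two integrands in (\ref{eq:HG})
are continuous there and tend to the forward and backward decay rates. For
every flux, and wherever $\sigma_-\ne0$, we obtain
\begin{equation}
 \lim_{u\uparrow\chi_0}\frac{G_0(u)}{H_0(u)}=R\big(\sin^2(\theta/2),S\big).
 \label{eq:edge}
\end{equation}

For $\theta=90^\circ$ the flux can be eliminated at every $u$. A longitudinal
boost then leaves $x$ unchanged and multiplies $w_j$ by $e^{jY}$. With
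$L_j(d\chi)=\int_Y e^{jY}L(d\chi,dY)$, equation (\ref{eq:HG}) becomes
\begin{gather}
 H_j(u)=\int_{\chi>u}L_j(d\chi)\,U_j(u,\chi),\qquad
 G_j(u)=\int_{\chi>u}L_j(d\chi)\,V_j(u,\chi),\\
 U_j=\int_u^\chi d\xi\;q_j(e^u;\xi,\chi),\qquad
 V_j=\int_u^\chi d\xi\;q_j(-e^{-u};\xi,\chi).\nonumber
\end{gather}
From (\ref{eq:xs}) and (\ref{eq:x}), evaluated in the $e\gamma$ frame,
\begin{equation}
 q_j(x;\xi,\chi)=\sigma_0\,\frac{s-1}{2s^{3/2}}
 \Big\langle\frac{w_j}{t^2}\sum_h|{\cal A}_h|^2\Big\rangle .
\end{equation}
The average is over the azimuths of the muon about $\bn^*$ and of the W about
$\bn$, and is continued as a polynomial in $x$. The average of an analytic
function over a circle on the sphere is analytic in the cosine of the opening
angle, which here is $\sinh\xi/\sinh\chi$. Therefore $U_j$ and $V_j$ are smooth
on $0<u\le\chi$, including the diagonal.

As an example, in the SM one has
$\sum_h|{\cal A}_h|^2=4(1-z)[(2p'\cdot l)^2+(2p\cdot l')^2]/s$. Put
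$\omega=(s+1)/2$, $\gamma=\cosh\xi$ and $\beta=\tanh\xi$. The averages
$\langle t\rangle=\omega$, $\langle1/t\rangle=1/(\sqrt s\gamma)$ and
$\langle1/t^2\rangle=\omega/(\sqrt s\gamma)^3$ give
\begin{align*}
 \frac{s^3q_0}{2\sigma_0}={}&
 \frac{\omega-\gamma^2}{\gamma^3}
 \Big[(\omega+\omega\beta c-1)^2
 +\frac{1-c^2}{2}\Big(\frac{\omega^2}{\gamma^2}-s\Big)\Big]\\
 &+\Big(\frac{\omega^3}{\gamma^3}-\frac{\omega(\omega+s)}{\gamma}
 +\frac{\sqrt s\,(s+3\omega)}{4}\Big)
 \Big[(1-\beta c)^2+\frac{1-c^2}{2\gamma^2}\Big].
\end{align*}

From now on the true couplings are taken to conserve CP and to lie in the
region
\begin{equation}
 \kappa_\gamma=1+\dk>\tfrac1{24},\qquad |\la|\le\kappa_\gamma ,
 \label{eq:dom}
\end{equation}
which contains both intervals of~\cite{TK}. The slope of $U_j$ on the diagonal
is
\[
 m_j(\chi)=\partial_\chi U_j\big|_{u=\chi}
 =\frac{3\,e^{|j|\chi}}{4\sinh\chi}\;\sigma_-\big|_{z=1/2}.
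\]
It vanishes only if $C=2D+B=0$. Eliminating $\la$ from these two equations
gives $\kappa_\gamma=(2-s)(2s-3)/[s(2s-1)]$. The numerator is at most $1/8$,
and it is positive only where the denominator exceeds 3. So $m_j>0$ throughout
(\ref{eq:dom}). The ratio of the slopes of $V_j$ and $U_j$ at $u=\chi$ is
\begin{equation}
 r_j(u)=e^{-2|j|u}\,R\big(\tfrac12,e^{2u}\big).
\end{equation}

For each $u>0$ we define $K_j(u,\chi)$ by
\begin{align}
 m_j(\chi)K_j(u,\chi)&+\int_u^\chi dv\,K_j(u,v)\,\partial_\chi^2U_j(v,\chi)\nonumber\\
 &=\partial_\chi^2\big[V_j(u,\chi)-r_j(u)U_j(u,\chi)\big].
 \label{eq:K}
\end{align}
This is a Volterra equation of the second kind with smooth coefficients. Its
iteration converges, since the $N$th term is bounded by
${\rm const}^{N+1}/N!$. The solution is unique, and is smooth in its arguments
and in the couplings. It satisfies
\begin{equation}
 V_j(u,\chi)-r_j(u)U_j(u,\chi)=\int_u^\chi dv\,K_j(u,v)\,U_j(v,\chi).
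 \label{eq:UV}
\end{equation}
Indeed, both sides vanish together with their first $\chi$-derivatives at
$\chi=u$, and their second derivatives agree by (\ref{eq:K}).

We now integrate (\ref{eq:UV}) with $L_j$. By azimuthal symmetry $N_j$ and
$Q_j$ are even in $x$, so $Q_j$ has only a constant and a quadratic term for
$j=0,\pm1$. For these $j$, all $u>0$ and every flux,
\begin{equation}
 \boxed{\begin{aligned}
 N_j(e^{-u})+r_j(u)N_j(e^{u})&+\int_{u<v<\chi_0}\!dv\,K_j(u,v)N_j(e^{v})\\
 &=Q_j^{(0)}+Q_j^{(2)}e^{-2u}.
 \end{aligned}}
 \label{eq:mirror}
\end{equation}
We call this the \emph{mirror relation}. Up to two constants, it predicts the
spectrum below the Jacobian peak $x=1$ from the spectrum above it. The
functions $r_j$ and $K_j$ depend on the couplings alone.

\section{Anomalous couplings}

We establish three statements.
\begin{itemize}
\item[(a)] Let the true couplings satisfy (\ref{eq:dom}). If any real values of
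 $\dk$, $\la$, $\tilde\kappa_\gamma$, $\tilde\lambda_\gamma$, together with any
 flux, reproduce the muon spectrum above the cut (\ref{eq:cut}), then these
 couplings and this flux are the true ones.
\item[(b)] For each point of (\ref{eq:dom}) there are infinitely many
 independent bounded event weights, vanishing below the cut, whose mean is zero
 for every flux.
\item[(c)] For every flux, two of these weights give a joint estimator of
 $\dk$ and $\la$ which is asymptotically normal with covariance of order $1/n$,
 at the SM and in a neighbourhood of it.
\end{itemize}

We begin with (a), and mark the competing values by primes. All quantities are
taken at $s=S$. Condition (\ref{eq:dom}) gives $A>1$ and $D-|B|\ge S-2>0$. The
denominator of $R'$ is not identically zero, because $B'=C'=D'=0$ contradicts
(\ref{eq:lin}). By (\ref{eq:edge}), $R'=R$ on an interval near $z=1/2$, and so
they agree as rational functions.

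The numerator and denominator of $R$ are non-negative quadratics in $z$. If
they shared a root, finite or infinite, they would be proportional. Their terms
of order $z^0$ and $z^1$ would then give $B=-D$, which is excluded. The primed
numerator and denominator are therefore a common multiple $\rho^2>0$ of the
unprimed ones. Comparing coefficients,
\[
 (|A'|,|B'|,|C'|,|D'|)=\rho\,(A,|B|,|C|,D),\qquad
 {\rm Re}(D'B'^*)=\rho^2DB .
\]
Write $D'=\zeta D$ with $|\zeta|=\rho$. These relations give
$|B'-\zeta B|^2=0$. The second identity in (\ref{eq:lin}) then reads
\[
 C'/\zeta+S(S-2)A'/\zeta=C+S(S-2)A=d,\qquad d=(S-1)(D-B)>0 .
\]
The complex number $S(S-2)A'/\zeta$ thus has the same distances from $0$ and
from $d$ as the real number $S(S-2)A$. The two must be equal, so $A'=\zeta A$.
The first identity in (\ref{eq:lin}) now gives $\zeta=1$, and all four
couplings agree.

The inversion is explicit. With the measured rational function $R$ continued to
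$z=0$,
\begin{equation}
 D=\frac{2}{\sqrt{R}-1},\qquad \dk=\frac{D+2}{S}-2,\qquad
 \la=-\frac DS\Big(1+\frac12\,\partial_z\ln R\Big).
\end{equation}

To recover the flux, put $\Phi_j(u)=\int_{\chi>u}(\chi-u)L_j(d\chi)$. Taylor's
formula for $U_j$ in its second argument gives
\[
 H_j(u)=m_j(u)\Phi_j(u)+\int_u^{\chi_0}dv\;\partial_v^2U_j(u,v)\,\Phi_j(v).
\]
This Volterra equation determines $\Phi_j$, and hence $L_j=\Phi_j''$, on
$\chi>0$. Polynomials in $e^Y$ are dense among continuous functions on a
bounded interval, so $L_0,L_1,L_2,\dots$ determine $L$. This proves (a).

For (b), let $u_c=-\ln(2p_c)$, which exceeds $\chi_0$. Choose $j=0$ or $\pm1$,
and a continuous function $\phi$ with compact support in $(0,u_c)$ such that
\begin{equation}
 \int\phi(u)\,du=\int\phi(u)\,e^{-2u}\,du=0 .
 \label{eq:phi}
\end{equation}
For $u>0$ and $0<v\le\chi_0$ define
\[
 f(e^{-u})=e^u\phi(u),\qquad
 f(e^v)=e^{-v}\Big[r_j(v)\phi(v)+\int_0^vdu\,\phi(u)K_j(u,v)\Big],
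\]
and give each muon the weight
\begin{equation}
 F=w_j\int_0^{2\pi}\frac{d\psi}{2\pi}\,f(2p_T|\cos\psi|).
\end{equation}
It is bounded and vanishes for $p_T\le p_c$. The expected sum of the weights is
$2\int_0^\infty fN_j\,dx$, which is twice the integral of $\phi$ times the left
side of (\ref{eq:mirror}). It vanishes by (\ref{eq:phi}), and (b) follows.

The main point of (c) is that no direction in the $(\dk,\la)$ plane escapes
these weights. Fix a non-zero direction $(\dot\kappa,\dot\lambda)$, and let a
dot denote the derivative along it at the SM. With $F$ kept at its SM form, the
expected sum changes at the rate $-2\int\phi\,{\cal Z}_j\,du$, where
\begin{gather*}
 {\cal Z}_j(u)=\int_{\chi>u}L_j(d\chi)\,Z_j(u,\chi),\\
 Z_j=\dot V_j(u,\chi)-r_j(u)\dot U_j(u,\chi)
 -\int_u^\chi dv\,K_j(u,v)\dot U_j(v,\chi).
\end{gather*}
Suppose this rate were zero for every allowed $\phi$. Then ${\cal Z}_j$ would
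be a combination of $1$ and $e^{-2u}$ on $(0,u_c)$. It vanishes for $u>\chi_0$,
so it would vanish identically. We show that this cannot happen for both $j=1$
and $j=-1$.

For these two values $m_j=m$ and $r_j=r$ are the same. With $\delta=\chi-u$ we
expand
\[
 U_{\pm1}=m\,\delta\,[1+a_\pm\delta+O(\delta^2)],\qquad
 V_{\pm1}=mr\,\delta\,[1+b_\pm\delta+O(\delta^2)],
\]
where all coefficients are functions of $\chi$. We need only the differences
$a_+-a_-$ and $b_+-b_-$. They follow from tilting $\bn$ in the $e\gamma$ frame.
At $\theta=90^\circ$ we have $\partial_\theta(2\,\mathbf l\cdot\bn)=-2l^3$, so
that
\[
 \partial_x(N_1-N_{-1})=2\,\partial_\theta N_0 .
\]
The polynomials $Q_j$ obey the same identity, since they equal $N_j$ on an
interval. Let $U_0$ and $V_0$ now refer to the tilted direction. Integration
from the end points $e^\chi$ and $-e^{-\chi}$ gives
\[
 U_1-U_{-1}=-2\int_u^\chi dv\,e^{v}\,\partial_\theta U_0,\qquad
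 V_1-V_{-1}=-2\int_u^\chi dv\,e^{-v}\,\partial_\theta V_0 .
\]
The leading terms of $U_0$ and $V_0$ are $3\sigma_\mp\delta/(4\sinh\chi)$.
Therefore
\begin{equation}
 a_+-a_-=-\partial_\theta\ln\sigma_-,\qquad
 b_+-b_-=-\partial_\theta\ln\sigma_+ .
 \label{eq:ab}
\end{equation}

By (\ref{eq:UV}), $Z_j$ is unchanged if we subtract $(\dot m/m)U_j$ from
$\dot U_j$ and $(\dot m/m)V_j$ from $\dot V_j$. The integral term in $Z_j$ is
then of order $\delta^3$, and
\begin{equation}
 Z_{\pm1}=mr\,\delta\,\big[\ell(\chi)(1+b_\pm\delta)+d_\pm\delta+O(\delta^2)\big],
\end{equation}
with $\ell=\dot r/r$ and $d_\pm=\dot b_\pm-\dot a_\pm$. From (\ref{eq:dR}) and
(\ref{eq:ab}),
\[
 \ell=-\frac{(s-1)(5\dot\kappa+s\dot\lambda)}{1+4(s-1)^2},\qquad
 d_+-d_-=-\frac12\,\partial_z\frac{\dot R}{R}\bigg|_{z=1/2}.
\]

If $5\dot\kappa+S\dot\lambda\ne0$, then $Z_1$ has a fixed sign near the corner.
Since the corner is in the support of $L$, ${\cal Z}_1$ is non-zero just below
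$\chi_0$.

If $5\dot\kappa+S\dot\lambda=0$, both $\dot\kappa$ and $\dot\lambda$ are
non-zero. Then $\ell=\ell_1(\chi_0-\chi)+O((\chi_0-\chi)^2)$, and at
$\chi=\chi_0$
\[
 \ell_1=\frac{2S(S-1)\,\dot\lambda}{1+4(S-1)^2}\ne0,\qquad
 d_+-d_-=\frac{2(S-1)\,\dot\kappa}{1+4(S-1)^2}\ne0 .
\]
Put $\varepsilon=\chi_0-u$, and
\[
 I_1=\int_{\chi>u}L_0(d\chi)\,\delta\,(\chi_0-\chi),\qquad
 I_2=\int_{\chi>u}L_0(d\chi)\,\delta^2 .
\]
Both are non-negative, and $I_1+I_2=\varepsilon\int_{\chi>u}L_0\,\delta>0$. In
this region $|Y|\le\varepsilon$, so $L_{\pm1}=[1+O(\varepsilon)]L_0$. We find
\[
 {\cal Z}_{\pm1}(u)=(mr)_{\chi_0}
 \big[\ell_1I_1+d_\pm I_2+O(\varepsilon)(I_1+I_2)\big].
\]
The two linear forms in $(I_1,I_2)$ are independent. They cannot both be
cancelled by the remainder when $\varepsilon$ is small. Thus ${\cal Z}_1$ and
${\cal Z}_{-1}$ do not both vanish.

It follows that the gradients of the mean weights span the coupling plane. We
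choose two pairs $(j,\phi)$ for which the Jacobian matrix ${\cal J}$ of the
means per accepted event is invertible. The estimator $\hat g$ of
$g=(\dk,\la)$ is defined by
\begin{equation}
 \sum_{\rm events}F^{(i)}(\mathbf l\,;\hat g)=0,\qquad i=1,2 .
 \label{eq:est}
\end{equation}
Differentiating the identity in (b) shows that
$\langle\partial F/\partial g\rangle=-{\cal J}$. The weights and their first
two $g$-derivatives are bounded near the SM. Zero mean, an invertible mean
derivative and these bounds are sufficient for the standard theorem on
estimating equations~\cite[Theorems 5.41, 5.42]{vdV}. With probability tending
to one, (\ref{eq:est}) therefore has a root converging to $g$, and
\begin{equation}
 \sqrt n\,(\hat g-g)\;\longrightarrow\;
 {\cal N}\big(0,\;{\cal J}^{-1}\langle FF^T\rangle({\cal J}^{-1})^T\big).
 \label{eq:clt}
\end{equation}
By continuity the same two weights work for nearby couplings and fluxes. This
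proves (c). A guess of the flux helps in choosing $\phi$. A wrong guess can
cost precision, but it cannot displace the zero of the mean.

We finally consider effects outside our approximation. The W width rounds the
end points, so (\ref{eq:edge}) is a tool for the proof, and a measurement
should use smooth weights. The width, non-resonant diagrams, hard and
final-state radiation, and detector resolution give the $F$-weighted $e\gamma$
cross-section a non-zero value $\Delta(\chi,Y)$. If this is subtracted using a
flux with relative error at most $\epsilon_L$, the remainder is at most
$\epsilon_L\int L\,|\Delta|$. The flux error then multiplies only the
correction. We have not computed $\Delta$. Z exchange and backgrounds,
including muons from $\tau$ decay, must also be subtracted.

\section{Conclusion}

We have shown that single-muon events calibrate themselves. Their spectrum
fixes $\dk$ and $\la$ together, excludes every competing set of the four
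$WW\gamma$ couplings, and determines the $e\gamma$ flux as well. The mirror
relation (\ref{eq:mirror}) turns this into estimators which are linearly
sensitive to both couplings.

The counting method of~\cite{TK} constrains one combination of the couplings,
and it is limited to an error of about 0.04 on $\kappa_\gamma$ by a 5\%
normalisation uncertainty. The later shape analyses rely on a model of the
flux. The present method needs neither input, and within the stated
approximation its error tends to zero with the size of the sample.

We have not evaluated the covariance in (\ref{eq:clt}), and we claim no new
numerical bound. The statistical error will be larger than that of an optimal
fit with a perfectly known flux. Finding the luminosity at which the method
overtakes a conventional analysis requires a numerical solution of
(\ref{eq:K}) and a detector study.

\begin{thebibliography}{99}
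\bibitem{BKL} J.~Beyer, R.~Karl and J.~List, arXiv:2002.02777.
\bibitem{TK} T.~Tsukamoto and Y.~Kurihara, Phys. Lett. {\bf B389} (1996) 162,
 hep-ph/9607353.
\bibitem{Mont} G.~Montagna {\it et al}., hep-ph/0005121.
\bibitem{MCW} M.W.~Gr\"unewald, G.~Passarino {\it et al}., hep-ph/0005309.
\bibitem{L3} L3 Collaboration, P.~Achard {\it et al}., Phys. Lett. {\bf B547}
 (2002) 151, hep-ex/0209015.
\bibitem{AGP} D.A.~Anipko, I.F.~Ginzburg and A.V.~Pak, hep-ph/0201072.
\bibitem{KP} S.~Kumar and P.~Poulose, arXiv:1501.01380.
\bibitem{MuC} L.~Aperio Bella, R.~Franceschini, F.~Meloni and X.~Wang,
 arXiv:2605.21590.
\bibitem{Pak} A.V.~Pak {\it et al}., hep-ex/0301037.
\bibitem{Ste} F.W.~Stecker, {\it Cosmic Gamma Rays}, NASA SP-249 (1971).
\bibitem{AFK} K.~Agashe, R.~Franceschini and D.~Kim, Phys. Rev. {\bf D88}
 (2013) 057701.
\bibitem{KSSY} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, Phys. Lett.
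 {\bf B710} (2012) 658, arXiv:1107.4460.
\bibitem{BR} L.~Bianchini and G.~Rolandi, arXiv:1902.03028.
\bibitem{HPZH} K.~Hagiwara, R.D.~Peccei, D.~Zeppenfeld and K.~Hikasa,
 Nucl. Phys. {\bf B282} (1987) 253.
\bibitem{Mik} K.O.~Mikaelian, Phys. Rev. {\bf D17} (1978) 750.
\bibitem{Yeh} E.~Yehudai, Phys. Rev. {\bf D41} (1990) 33.
\bibitem{vdV} A.W.~van der Vaart, {\it Asymptotic Statistics}, Cambridge
 University Press, 1998.
\end{thebibliography}

\end{document}
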